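\documentclass[11pt]{article}
\usepackage{times}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\BfPara}[1]{\medskip\noindent{\bf #1}.}
\newcommand{\PPAD}{\textbf{PPAD}}
\newcommand{\PC}{\textsc{Pure-Circuit}}
\newcommand{\eps}{\epsilon}
\newcommand{\bd}[1]{\langle #1\rangle}
\newcommand{\gad}[1]{\mathrm{#1}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}

\title{{\bf The Approximation Threshold of Preference Games, with
Applications to Fractional BGP}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how well equilibria of preference games can be approximated in
polynomial time. Poplawski, Rajaraman, Sundaram and Teng introduced these games
and proved that finding an $\eps$-equilibrium is \PPAD-hard for inverse
polynomial $\eps$. Later work gives hardness for some constant $\eps$.

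Our main result is a sharp threshold at $19/233$. Finding an $\eps$-equilibrium
is \PPAD-complete for every $\eps<19/233$, even if each player prefers at most
four others to itself. For every $\eps\ge 19/233$, an $\eps$-equilibrium of any
$n$-player preference game can be found in $O(n^3)$ time.

We also treat the two network games that motivated preference games. In
fractional BGP games, finding an $\eps$-solution in the sense of Haxell and
Wilfong is \PPAD-hard for every $\eps<1$, which is optimal. Finding an
$\eps$-stable solution in the sense of Kintali is \PPAD-hard for every
$\eps<1/4$, which is optimal when paths have at most two edges. In fractional
BBC games with $n$ nodes, it is \PPAD-hard to bring every node within a factor
$n^{1-\delta}$ of its best response, for any fixed $\delta>0$.
\end{abstract}

\section{Introduction}

This paper is about approximate stability in three games in which a player can
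use only as much of a resource as other players provide. All three always have
equilibria, and in all three an exact equilibrium is \PPAD-hard to
find~\cite{PRST,KPRST}. We ask how much error must be tolerated before the
problem becomes easy. We begin with an informal description of the games.

\textbf{Preference games.} Every player divides one unit of weight among the
players, itself included, and tries to put the weight on those it ranks highest.
The weight that a player keeps for itself limits what each of the others can put
on it. In an $\eps$-equilibrium, each of these limits may be exceeded or left
unfilled by $\eps$.

\textbf{Fractional BGP games.} In this model of interdomain
routing~\cite{HW}, every node divides one unit of traffic among ranked paths to
a destination. A node can use a path only to the extent that the nodes further
along use the rest of it. Two kinds of approximation have been studied. An
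$\eps$-solution~\cite{HW} enlarges the capacities by $\eps$. An $\eps$-stable
solution~\cite{Kintali} respects the capacities but may leave $\eps$ of each
unused.

\textbf{Fractional BBC games.} In a Bounded Budget Connection game~\cite{BBC},
every node spends a budget on capacity for its outgoing links. It then pays for
routing a unit of flow through the network that all nodes have built. Since the
players have numerical costs, we measure approximation by the factor that a node
could save by deviating.

\subsection{Our Contributions}

Poplawski, Rajaraman, Sundaram and Teng~\cite{PRST} proved that an
$\eps$-equilibrium of a preference game is \PPAD-hard to find for some inverse
polynomial $\eps$. They concluded that fractional BGP and BBC games have no
fully polynomial-time approximation scheme unless \PPAD\ is in \textbf{FP}.
Their theorem leads to two questions.
\begin{enumerate}
\item For exactly which $\eps$ can an $\eps$-equilibrium of a preference game be
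found efficiently?
\item How large an error can the two network games absorb and remain hard?
\end{enumerate}

We answer the first question completely.
\begin{itemize}
\item For every $\eps<19/233\approx 0.0815$, finding an $\eps$-equilibrium is
\PPAD-complete (Theorem~\ref{thm:hard}, Section~\ref{sec:hard}).
\item For every $\eps\ge 19/233$, an $\eps$-equilibrium can be found in $O(n^3)$
time (Theorem~\ref{thm:alg}, Section~\ref{sec:alg}).
\end{itemize}
Here, as in the gadgets of~\cite{PRST}, a player puts no weight on players it
ranks below itself. Section~\ref{sec:pref} explains this convention.

Both proofs study one operation on intervals, which describes how bounds on the
weights of some players give bounds on the weight of another. At $\eps=19/233$
the operation exchanges two explicit families of intervals, and this lets us
shrink a box of candidate solutions to a point. At the same value of $\eps$, a
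certain sequence of six operations returns exactly the interval it started with.
For any smaller $\eps$ there is a little slack, and the sequence multiplies the
slack by $11$. Repeating it gives the gadget that the hardness proof needs.

For the second question, direct reductions give much larger errors than the
threshold above would suggest (Section~\ref{sec:network}).
\begin{itemize}
\item Finding an $\eps$-solution of a fractional BGP game is \PPAD-hard for
every $\eps<1$, and trivial for $\eps\ge1$ (Theorem~\ref{thm:hw}).
\item Finding an $\eps$-stable solution is \PPAD-hard for every $\eps<1/4$. It
takes polynomial time for $\eps\ge1/4$ if all paths have at most two edges, and
for $\eps\ge1/3$ in general (Theorem~\ref{thm:stable}). For longer paths we
leave the range $[1/4,1/3)$ open.
\item Finding an $n^{1-\delta}$-approximate equilibrium of a fractional BBC game
is \PPAD-hard for every fixed $\delta>0$ (Theorem~\ref{thm:bbc}).
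\end{itemize}

\subsection{Related Work}

The reduction in~\cite{PRST} follows the hardness proofs for Nash equilibria
in~\cite{DGP,CDT}. Kintali et al.~\cite{KPRST} placed preference games in \PPAD\
and used them to prove completeness for several fractional stability problems.
Rubinstein~\cite{Rubinstein} proved constant-error hardness for generalized
circuits. Deligkas, Fearnley, Hollender and Melissourgos~\cite{DFHM} introduced
\PC\ and used it to obtain tight thresholds for graphical and threshold games.
All of our reductions start from their problem.

Two recent papers are closest to ours. Pyne and Verma~\cite{PV} reduce \PC\ to
preference games of bounded degree, in a form that tolerates a fraction of
violated constraints. Their reduction gives hardness for some constant $\eps$.
Kanellopoulos and Melissourgos~\cite{KM} show that the threshold for generalized
circuits is $1/6$, and their algorithmic applications include preference games
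with strict preferences. To our knowledge, no matching bounds for preference
games were known. Our PURIFY gadget, like that of~\cite{KM}, compares a signal
with its negation in both orders. The splitting step of our algorithm is a
discrete relative of the classical argument for fixed points of nonexpansive
maps in the supremum norm~\cite{Sine,Soardi}.

The stable paths problem is due to Griffin, Shepherd and Wilfong~\cite{GSW}, and
its fractional version to Haxell and Wilfong~\cite{HW}. We use the two
approximate versions as stated in~\cite{KintaliScarf}. For both, the hardness
results of~\cite{PRST,KPRST} concern inverse polynomial $\eps$.

\section{Definitions}

In this section we define the three games and the problem from which we reduce.
We write $a^+=\max(a,0)$. Error parameters are nonnegative rationals.

\subsection{Preference Games}
\label{sec:pref}

A preference game has $n$ players. Player $i$ ranks all players, itself
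included, by a complete and transitive relation $\succeq_i$, and chooses weights
$w_i(j)\ge0$. The weights form an \emph{$\eps$-equilibrium} if, for all $i$ and
$j$,
\begin{itemize}
\item[(a)] $\sum_k w_i(k)=1$;
\item[(b)] $w_i(j)\le w_j(j)+\eps$;
\item[(c)] $\sum_{k\succeq_i j}w_i(k)\ge1-\eps$ or $|w_i(j)-w_j(j)|\le\eps$;
\item[(d)] $w_i(j)=0$ if $i\succ_i j$.
\end{itemize}
Conditions (a)--(c) are those of~\cite{PRST}. Condition (d) is implicit there:
each preference list ends with its owner, and the error analysis puts no weight
outside the list. Some such condition is necessary, since (a)--(c) alone are
satisfied when everybody puts weight $1$ on the same player. We discuss a looser
version of (d) after Theorem~\ref{thm:hard}.

An $\eps$-equilibrium is also an $\eps'$-equilibrium for every $\eps'>\eps$. If
ties are broken arbitrarily, every $\eps$-equilibrium of the new game is one of
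the original game. We therefore assume that preferences are strict, and we set
$N_i=\{j: j\succ_i i\}$.

We now eliminate all weights except those that players put on themselves. The
scale is chosen to make the later calculations integral. For $\sigma\ge0$ and
$z\in\mathbb{R}_{\ge0}^n$, let
\[
L_i(z)=\Big(107-\sigma|N_i|-\sum_{j\in N_i}z_j\Big)^+,\qquad
U_i(z)=\Big(107-\sum_{j\in N_i}z_j\Big)^+ .
\]
Call $z$ \emph{$\sigma$-balanced} if $L_i(z)\le z_i\le U_i(z)$ for every $i$.

\begin{lemma}
\label{lem:normal}
Let $\eps<1$ and $\sigma=214\eps/(1-\eps)$. If $w$ is an $\eps$-equilibrium,
then the vector $z_i=107\,(w_i(i)-\eps)^+/(1-\eps)$ is $\sigma$-balanced.
Conversely, an $\eps$-equilibrium can be computed from any $\sigma$-balanced
vector with $O(n^2)$ arithmetic operations.
\end{lemma}

\begin{proof}
Put $y_i=(1-\eps)z_i/107$. A nonnegative $z$ is $\sigma$-balanced exactly when,
for all $i$,
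\begin{align}
y_i+\eps+\sum_{j\in N_i}(y_j+2\eps)&\ge1,\label{eq:low}\\
y_i+\eps+\sum_{j\in N_i}y_j&\le1\qquad\text{if }y_i>0.\label{eq:up}
\end{align}

Let $w$ be an $\eps$-equilibrium and $y_i=(w_i(i)-\eps)^+$. Then
$w_i(i)\le y_i+\eps$, and (b) gives $w_i(j)\le y_j+2\eps$. So (a) and (d)
imply~\eqref{eq:low}. If $y_i>0$, then $w_i(i)=y_i+\eps$ and the total weight on
$N_i$ is below $1-\eps$. The first alternative in (c) then fails for each
$j\in N_i$. Hence $w_i(j)\ge y_j$, which implies~\eqref{eq:up}.

For the converse we complete each player's weights separately
(compare~\cite[Lemma~F.4]{KM}). Set $w_i(i)=y_i+\eps$ and put no weight below
$i$. If $y_i>0$, then \eqref{eq:low} and~\eqref{eq:up} let us choose
$w_i(j)\in[y_j,y_j+2\eps]$ for $j\in N_i$ so that (a) holds. Each such $w_i(j)$
is within $\eps$ of $w_j(j)$. If $y_i=0$, go through $N_i$ from best to worst,
filling each $j$ up to $y_j+2\eps$, and stop when $1-\eps$ has been placed.
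By~\eqref{eq:low} there is enough room. The filled players satisfy the second
alternative in (c), and the other members of $N_i$ satisfy the first. In both
cases (b) and (c) are immediate for $j\notin N_i$.
\end{proof}

The value $\eps=19/233$ corresponds to $\sigma=19$.

\subsection{Fractional BGP}

An instance is a graph with a destination $d$. Each other node $v$ has a set
$\pi(v)$ of simple paths from $v$ to $d$, ranked by a complete and transitive
relation $\succeq_v$. Suffixes of paths always have at least one edge, and
$\pi(v,S)$ is the set of paths in $\pi(v)$ with suffix $S$. A solution gives each
listed path a weight $w(P)\ge0$. Unlisted paths have weight $0$. For a set $\Pi$
of paths, $w(\Pi)$ is its total weight. We say that $\Pi\subseteq\pi(v)$
\emph{dominates} $Q\in\pi(v)$ if $P\succeq_v Q$ for every $P\in\Pi$ with
$w(P)>0$.

An \emph{$\eps$-solution} satisfies $w(\pi(v))\le1$ and
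$w(\pi(v,S))\le w(S)+\eps$ for all $v$ and $S$. In addition, each $Q\in\pi(v)$
must satisfy one of the following.
\begin{itemize}
\item[{\bf (S1)}] $w(\pi(v))=1$, and $\pi(v)$ dominates $Q$.
\item[{\bf (S2)}] For some proper suffix $S$ of $Q$, $w(\pi(v,S))=w(S)+\eps$ and
$\pi(v,S)$ dominates $Q$.
\end{itemize}
An \emph{$\eps$-stable solution} satisfies $w(\pi(v))\le1$ and
$w(\pi(v,S))\le w(S)$ for all $v$ and $S$. In addition, each $Q\in\pi(v)$ must
satisfy one of the following.
\begin{itemize}
\item[{\bf (T1)}] $w(\pi(v))\ge1-\eps$, and $\pi(v)$ dominates $Q$.
\item[{\bf (T2)}] For some proper suffix $S$ of $Q$, $w(\pi(v,S))\ge w(S)-\eps$
and $\pi(v,S)$ dominates $Q$.
\end{itemize}

\subsection{Fractional BBC}

An instance has $n$ nodes, one of which is the destination $d$. It specifies
link costs $c(u,v)$, budgets $b(u)$, and for each node $u$ a length function
$\ell_u$ on the links. Node $u$ buys capacities $w_u(v)\in[0,1]$ on its outgoing
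links, subject to $\sum_v c(u,v)w_u(v)\le b(u)$. Every node also has a free
penalty link to $d$ of infinite capacity, whose length exceeds $n$ times every
other length. The cost $f_u$ of node $u$ is the minimum cost, under $\ell_u$, of
a unit flow from $u$ to $d$. In an \emph{$\alpha$-approximate equilibrium},
every $f_u$ is at most $\alpha$ times the least cost that $u$ can reach by
changing only $w_u$.

\subsection{Pure-Circuit}

An instance of \PC\ consists of variables and gates, and may contain cycles.
Each variable is the output of exactly one gate, and the three variables of a
gate are distinct. A solution assigns each variable a value in $\{0,1,\bot\}$ so
that the following hold.
\begin{itemize}
\item A NOR gate has two inputs and one output. The output is $1$ if both inputs
are $0$, and it is $0$ if some input is $1$.
\item A PURIFY gate has one input and two outputs. At least one output is in
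$\{0,1\}$. If the input is in $\{0,1\}$, both outputs equal it.
\end{itemize}

\begin{theorem}[\cite{DFHM}]
\label{thm:pc}
Finding a solution of \PC\ is \PPAD-complete.
\end{theorem}

\section{Hardness of Finding Approximate Equilibria}
\label{sec:hard}

In this section we reduce \PC\ to preference games. Section~\ref{sec:types} sets
up the notation for tracking errors, Section~\ref{sec:gadgets} builds the
gadgets, and Section~\ref{sec:assemble} assembles them.

Fix $\eps<19/233$ and put $\theta=19/233-\eps$. In Lemma~\ref{lem:normal} we
have $19-\sigma=233\theta/(1-\eps)\ge\theta$. Thus every $\eps$-equilibrium
gives a $(19-\theta)$-balanced vector. Throughout the section, $z$ is any such
vector for the game under construction.

\subsection{Bundles and Types}
\label{sec:types}

A \emph{bundle} is a set of four players. Its \emph{value} is $0$ if $z=0$ on
all four, $1$ if $z\ge69$ on all four, and $\bot$ otherwise.

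Let $X_1,\dots,X_k$ be bundles, any two of them equal or disjoint, with
$2\le k\le4$. We write $\bd{X_1,\dots,X_k}$ for a bundle of four new players who
all have the same set $N_i$ of size $k$. This set contains one member of each
$X_j$, with different members chosen for repetitions of a bundle. The order
within $N_i$ is arbitrary. Exponents denote repetition, so $\bd{X,Y^2}$ means
$\bd{X,Y,Y}$.

Each gadget is analyzed with respect to two statements $E_0$ and $E_1$ about
$z$. It is possible that neither is true. For $s\in\{0,1\}$, a bundle $X$ has
\emph{type} $[l,h]_s$ if
\[
E_s\ \Longrightarrow\ z\le l\text{ on }X,\qquad\qquad
E_{1-s}\ \Longrightarrow\ z\ge h\text{ on }X .
\]
A type remains valid if we increase $l$ or decrease $h$.

\begin{lemma}
\label{lem:type}
If $X_j$ has type $[l_j,h_j]_s$ for $j=1,\dots,k$, then $\bd{X_1,\dots,X_k}$ has
type
\[
\Big[\Big(107-\sum_j h_j\Big)^+,\ \ 107-19k+k\theta-\sum_j l_j\Big]_{1-s}.
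\]
\end{lemma}

\begin{proof}
Let $i$ be one of the new players. Under $E_{1-s}$, apply $z_i\le U_i(z)$. Under
$E_s$, apply $z_i\ge L_i(z)$.
\end{proof}

For $k=2,3,4$, the number $107-19k$ equals $69$, $50$, $31$. We discard the term
$k\theta$ everywhere except at one point in the PUMP gadget.

\subsection{The Gadgets}
\label{sec:gadgets}

\subsubsection*{$\gad{NOT}(X)$}
This is the bundle $\bd{X^2}$. By Lemma~\ref{lem:type}, it has value $1$ if $X$
has value $0$, and value $0$ if $X$ has value $1$.

\subsubsection*{$\gad{AMPLIFY}(X)$}
We build a bundle that has value $0$ if $z=0$ on $X$, and value $1$ if $z\ge29$
on $X$. Take these two hypotheses as $E_0$ and $E_1$, so that $X$ has type
$[0,29]_0$.

Suppose a bundle $W$ has type $[0,h]_0$ with $27\le h\le35$. Then $\bd{W^3}$ has
type $[107-3h,50]_1$ and $\bd{W^4}$ has type $[0,31]_1$. Hence
$\bd{\bd{W^3},\bd{W^4}^2}$ has type $[0,3h-57]_0$. Starting from $X$, three such
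steps take $h$ from $29$ to $30$, $33$ and $42$.

If instead $h\ge36$, then $\bd{W^2}$ has type $[(107-2h)^+,69]_1$ and $\bd{W^3}$
has type $[0,50]_1$. Hence $\bd{\bd{W^2},\bd{W^3}}$ has type
$[0,\min(2h-38,69)]_0$. Three such steps take $h$ from $42$ to $46$, $54$ and
$69$. The last bundle is the output.

\subsubsection*{$\gad{NOR}(X,Y)$ and $\gad{OR}(X,Y)$}
On $\bd{X^2,Y^2}$ we have $z\ge31$ if both inputs have value $0$, and $z=0$ if
some input has value $1$. So $\gad{NOR}(X,Y)=\gad{AMPLIFY}(\bd{X^2,Y^2})$
satisfies the NOR constraint. Let $\gad{OR}(X,Y)=\gad{NOT}(\gad{NOR}(X,Y))$. By
iterating, we obtain the OR of any number of bundles. It has value $0$ if all
inputs have value $0$, and value $1$ if some input has value $1$.

\subsubsection*{$\gad{PUMP}(A,B)$}
This gadget determines the threshold. For given $E_0$ and $E_1$, say that a pair
$(A,B)$ of disjoint bundles has \emph{level} $t$ if $A$ has type $[0,t]_0$ and
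$B$ has type $[t,69]_1$. For such a pair, $\bd{A^4}$ has type
$[(107-4t)^+,31]_1$. Therefore
\begin{equation}
\label{eq:P}
P(A,B)=\bd{B,\bd{A^4}}\quad\text{has type}\quad[7,\ \min(3t-38,\,69-t)]_0 .
\end{equation}

\begin{lemma}
\label{lem:pump}
There is a gadget $\gad{PUMP}(A,B)$ with $O(\log(1/\theta))$ players, depending
only on $\theta$, whose output has type $[0,19]_1$ whenever $(A,B)$ has a level
$t\in[23,25]$.
\end{lemma}

\begin{proof}
By~\eqref{eq:P}, the bundle $P=P(A,B)$ has type $[7,31]_0$. Let
$Y_0=\bd{P^2,A^2}$. Here we keep the term $k\theta$ in Lemma~\ref{lem:type}.
Since $2\cdot31+2t\ge107$, the bundle $Y_0$ has type $[0,17+4\theta]_1$.

Now suppose that $Y$ has type $[0,y]_1$, where $17\le y\le52/3$. We add six
bundles. Each type below follows from the earlier ones by Lemma~\ref{lem:type}.
\[
\begin{array}{l@{\qquad\qquad}l}
\text{bundle}&\text{type}\\ \hline
Q_1=\bd{B,Y^2}&[\,38-2y,\ 50-t\,]_0\\
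Q_2=\bd{Q_1,A^3}&[\,57-2t,\ 2y-7\,]_1\\
Q_3=\bd{B,Q_2}&[\,45-2y,\ t+12\,]_0\\
Q_4=\bd{Q_3,A^3}&[\,(95-4t)^+,\ 2y-14\,]_1\\
Q_5=\bd{B,Y,Q_4}&[\,52-3y,\ 24\,]_0\\
Y'=\bd{Q_3,Q_5^3}&[\,0,\ 11y-170\,]_1
\end{array}
\]
For $Q_5$ we used $52-3y\ge0$ and $50-t-(95-4t)^+=\min(3t-45,50-t)\ge24$. For
$Y'$ we used $(t+12)+3\cdot24\ge107$.

Since $11y-170=17+11(y-17)$, passing from $Y$ to $Y'$ multiplies the excess over
$17$ by $11$. Let $Y_{r+1}$ be obtained from $Y_r$ in this way. When the excess
is above $1/3$, we weaken it to $1/3$ before using the table. By induction,
$Y_r$ has type
\[
[\,0,\ 17+\min(4\cdot11^r\theta,\ 11/3)\,]_1 .
\]
The output is $Y_r$ for $r=\lceil\log_{11}(1/\theta)\rceil$.
\end{proof}

\subsubsection*{$\gad{COMPARE}(A,B)$}

\begin{lemma}
\label{lem:compare}
There is a gadget $\gad{COMPARE}(A,B)$ with $O(\log(1/\theta))$ players that
takes two disjoint bundles and has the following properties. Its output has value
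$0$ if $A$ has value $0$ and $B$ has value $1$. Its output has value $1$ if
$\min_{a\in A}z_a\ge\max_{b\in B}z_b$.
\end{lemma}

\begin{proof}
We first define gadgets $G_1,\dots,G_4$. Each has an output of type $[0,29]_1$
whenever its input pair has a level $t$ in the indicated range.
\begin{itemize}
\item[Case 1:] $t\ge27$. Let $G_1(A,B)=\bd{A^4}$. It has type $[0,31]_1$.
\item[Case 2:] $25\le t\le27$. By~\eqref{eq:P}, $P(A,B)$ has type $[7,37]_0$. So
$G_2(A,B)=\bd{P(A,B)^3}$ has type $[0,29]_1$.
\item[Case 3:] $23\le t\le25$. Let $Y=\gad{PUMP}(A,B)$ and $A'=\bd{B,Y^2}$. As
$69+2\cdot19=107$, the bundle $A'$ has type $[0,50-t]_0$. Hence $(A',B)$ has
level $25$. Let $G_3(A,B)=G_2(A',B)$.
\item[Case 4:] $0\le t\le23$. The bundle $A''=\bd{B^2}$ has type $[0,69-2t]_0$.
Hence $(A'',B)$ has level $23$. Let $G_4(A,B)=G_3(A'',B)$.
\end{itemize}
None of these constructions depends on $t$. Define $\gad{COMPARE}(A,B)$ as the
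OR of the four bundles $\gad{NOT}(\gad{AMPLIFY}(G_q(A,B)))$, $q=1,\dots,4$.

Let $E_0$ say that $A$ has value $0$ and $B$ has value $1$. For any $t\ge0$, let
$E_1$ say that $z\ge t$ on $A$ and $z\le t$ on $B$. With these statements,
$(A,B)$ has level $t$ by definition.

Suppose that $E_0$ holds. Choosing $t$ in each of the four ranges in turn shows
that $z\ge29$ on every $G_q(A,B)$. So the output has value $0$. Suppose instead
that $\min_A z\ge\max_B z$. Then $E_1$ holds for $t=\max_Bz$, and $z=0$ on the
bundle $G_q(A,B)$ whose range contains this $t$. So the output has value $1$.
\end{proof}

\subsubsection*{$\gad{PURIFY}(X)$}
Create a set $\mathcal B$ of seven players, each having two members of $X$ as
its set $N_i$. Create a set $\mathcal A$ of seven more, each having two members
of $\mathcal B$ as its set $N_i$. Let $D$ be the OR of $\gad{COMPARE}(A,B)$ over
all four-element sets $A\subseteq\mathcal A$ and $B\subseteq\mathcal B$. Let
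$D'$ be the OR of $\gad{COMPARE}(B,A)$ over the same sets. The two outputs are
$D$ and $\gad{NOT}(D')$.

Suppose the median of $z$ on $\mathcal A$ is at least its median on
$\mathcal B$. Apply Lemma~\ref{lem:compare} to the four largest members of
$\mathcal A$ and the four smallest members of $\mathcal B$. It shows that $D$
has value $1$. Otherwise, by symmetry, $D'$ has value $1$. So at least one
output always has a value in $\{0,1\}$.

If $X$ has value $0$, then $z\ge69$ on $\mathcal B$ and $z=0$ on $\mathcal A$.
Thus $D$ has value $0$ and $D'$ has value $1$, and both outputs have value $0$.
If $X$ has value $1$, the roles of $\mathcal A$ and $\mathcal B$ are reversed,
and both outputs have value $1$.

\subsection{PPAD Hardness}
\label{sec:assemble}

\begin{theorem}
\label{thm:hard}
For every $\eps<19/233$, finding an $\eps$-equilibrium of a preference game is
\PPAD-complete. This holds even if preferences are strict and each player
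prefers at most four others to itself.
\end{theorem}

\begin{proof}
Take an instance of \PC\ with $m$ gates, and create a bundle for each variable.
Replace each gate by its NOR or PURIFY gadget, identifying the output bundles of
the gadget with the bundles of the gate's outputs. Each variable is the output
of exactly one gate, so each set $N_i$ is specified exactly once. The game has
$O(m\log(1/\theta))$ players, and $2\le|N_i|\le4$ for all $i$. An
$\eps$-equilibrium gives a $(19-\theta)$-balanced vector, and the values of the
bundles then satisfy every gate. Hardness follows from Theorem~\ref{thm:pc}.

For membership, a fixed point of $U:[0,107]^n\to[0,107]^n$ is $\sigma$-balanced
for every $\sigma\ge0$. The map $U$ is given by a circuit of additions,
subtractions and maxima. Finding an exact fixed point of such a map is in
\PPAD~\cite{EY}. Now apply Lemma~\ref{lem:normal}.
\end{proof}

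The size of the game is logarithmic in $1/\theta$. Hardness therefore persists
when $\eps$ is part of the input and exponentially close to $19/233$.

One could loosen (d) by letting each player put a total weight of $\eps$ on
players it ranks below itself. Then~\eqref{eq:up} is unchanged
and~\eqref{eq:low} loses one more $\eps$. Since $|N_i|\ge2$ in our games, the
vector $z$ is $(5\sigma/4)$-balanced. So this looser problem is \PPAD-hard
whenever $5\sigma/4<19$, that is, for $\eps<38/573\approx0.0663$.

\section{Finding Equilibria at the Threshold}
\label{sec:alg}

We now show that Theorem~\ref{thm:hard} is optimal. In this section $\sigma=19$.
The maps $L$ and $U$ reverse the coordinatewise order, and they send integer
vectors to integer vectors.

\subsection{Two Families of Intervals}

An \emph{interval} $[l,h]$ has integer endpoints $0\le l\le h\le107$, and its
\emph{width} is $h-l$. For intervals $I_j=[l_j,h_j]$, define
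\[
\Phi(I_1,\dots,I_k)=\Big[\Big(107-\sum_jh_j\Big)^+,\ \ 107-19k-\sum_jl_j\Big],
\]
provided that the left endpoint does not exceed the right one. This is the
operation of Lemma~\ref{lem:type} with $\theta=0$. If $I_j$ has width $g_j$ and
the result has width $g$, then
\begin{equation}
\label{eq:width}
g\le\sum_j(g_j-19).
\end{equation}

An interval $[l,h]$ of width $g$ is \emph{short} if $g\le15$ or $h\le143-7g$.
Since $g\le h$, a short interval has width at most $17$. We use two families.
\begin{itemize}
\item $\cX$ consists of the intervals $[l,h]$ with $h-l\le23+\lfloor l/7\rfloor$.
\item $\cY$ consists of the short intervals, the subintervals of $[23,69]$, and
the subintervals of $[65,88]$.
\end{itemize}
A single point is short and belongs to both families.

\begin{lemma}
\label{lem:closure}
Let $I=\Phi(I_1,\dots,I_k)$.
\begin{itemize}
\item[(i)] If every $I_j$ is in $\cX$, then $I$ is short.
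\item[(ii)] If every $I_j$ is in $\cY$, then $I$ is in $\cX$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $I=[l,h]$ and $g=h-l$.

(i) We may assume $g\ge16$. Then $h\ge16$, which forces $k\le4$. Let
$s=\sum_j\lfloor l_j/7\rfloor$. By~\eqref{eq:width}, $g\le4k+s$. Hence
\[
h\le107-19k-7s\le107+9k-7g\le143-7g .
\]

(ii) We may assume $g\ge24$. Then $h\ge24$, so $19k+\sum_jl_j\le83$. Since
$19+65=84$, no $I_j$ lies in $[65,88]$. Since $2\cdot19+2\cdot23=84$, at most
one lies in $[23,69]$. By~\eqref{eq:width}, the $I_j$ are not all short. So we
may assume that $I_1\subseteq[23,69]$ and that the others are short. Now
\eqref{eq:width} gives $g\le27-2(k-1)$, and therefore $k\le2$.

If $k=1$, then $l\ge38$ and $g\le27$, so $I\in\cX$. If $k=2$, then $g\le8+g_2$.
Thus $g_2\ge16$, and $h_2\le143-7g_2$ because $I_2$ is short. It follows that
\[
l\ge107-69-h_2\ge7(g_2-15)\ge7(g-23),
\]
so again $I\in\cX$.
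\end{proof}

\subsection{The Algorithm}

A \emph{trap} is a pair $(l,h)$ of integer vectors with $0\le l\le h\le107$,
\[
L(l)\le h\qquad\text{and}\qquad l\le U(h).
\]
The constant vectors $0$ and $107$ form a trap. If $(z,z)$ is a trap, then $z$
is $19$-balanced. We write $I_i=[l_i,h_i]$, and call player $i$ \emph{open} if
$l_i<h_i$.

\begin{lemma}
\label{lem:shrink}
Given a trap with an open player, one can find in $O(n^2)$ time a trap with
smaller total width $\sum_i(h_i-l_i)$.
\end{lemma}

\begin{proof}
If an open player has $L_i(l)<h_i$, decrease $h_i$ by one. This cannot decrease
$U(h)$, so the result is a trap. Similarly, if an open player has $l_i<U_i(h)$,
increase $l_i$ by one. If neither step applies, then $l_i=U_i(h)$ and
$h_i=L_i(l)>0$ for every open $i$. In other words,
\begin{equation}
\label{eq:tight}
I_i=\Phi(I_j:j\in N_i)\qquad\text{for every open }i.
\end{equation}
In this case we shrink all the intervals at once. With $p$ ranging over the
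integers in $I_i$, let
\[
h_i'=\max\{p:[l_i,p]\in\cX\},\qquad l_i'=\min\{p:[p,h_i]\in\cY\}.
\]

\BfPara{The new intervals are nonempty}
We first show that $I_i$ lies in $[0,69]$ or in $[38,88]$ for every open $i$.
By~\eqref{eq:tight}, an open player has $|N_i|\ge1$ and $h_i\le88$, and it has
$h_i\le69$ if $|N_i|\ge2$. If $i$ is open and $N_i=\{j\}$, then $j$ is open
by~\eqref{eq:width}, and so $l_i\ge107-88=19$. Now let $i$ be open with
$h_i>69$. Then $N_i=\{j\}$ for an open $j$ with $l_j=88-h_i<19$. By what we just
showed, $|N_j|\ge2$. So $h_j\le69$ and $l_i\ge38$, as claimed.

If $I_i\subseteq[0,69]$, let $p$ be the point of $I_i$ nearest to $23$.
Otherwise let $p$ be the point of $I_i$ nearest to $65$. Then $[l_i,p]$ is a
point, or lies in $[0,23]$ or in $[38,65]$, so it belongs to $\cX$. Likewise
$[p,h_i]$ is a point, or lies in $[23,69]$ or in $[65,88]$, so it belongs to
$\cY$. Hence $l_i'\le p\le h_i'$.

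\BfPara{The new pair is a trap}
Let $a=L_i(l')$ and $b=U_i(h')$. Since $l\le l'$ and $h'\le h$, we have
$a\le L_i(l)\le h_i$ and $b\ge U_i(h)\ge l_i$. We must show that $a\le h_i'$ and
$b\ge l_i'$.

The first inequality is clear if $a\le l_i$. Otherwise $i$ is open, and
\eqref{eq:tight} gives
\[
[l_i,a]=\Phi([l_j',h_j]:j\in N_i).
\]
This interval is in $\cX$ by Lemma~\ref{lem:closure}(ii), so $a\le h_i'$. The
second inequality is clear if $b\ge h_i$. Otherwise $i$ is open, and
\[
[b,h_i]=\Phi([l_j,h_j']:j\in N_i).
\]
This interval is in $\cY$ by Lemma~\ref{lem:closure}(i), so $b\ge l_i'$.

\BfPara{The total width decreases}
Suppose that $h'=h$. Then every $I_j$ is in $\cX$. By~\eqref{eq:tight} and
Lemma~\ref{lem:closure}(i), every $I_j$ is short, and so has width at most $17$.
But then \eqref{eq:width} and~\eqref{eq:tight} show that no player is open, a
contradiction.
\end{proof}

\begin{theorem}
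\label{thm:alg}
For every $\eps\ge19/233$, an $\eps$-equilibrium of any $n$-player preference
game can be found in $O(n^3)$ time.
\end{theorem}

\begin{proof}
Start from the trap $(0,107)$. After at most $107n$ applications of
Lemma~\ref{lem:shrink}, no player is open, and we have a $19$-balanced vector.
Lemma~\ref{lem:normal} turns it into a $(19/233)$-equilibrium, which is also an
$\eps$-equilibrium.
\end{proof}

\section{Applications to Fractional BGP and BBC Games}
\label{sec:network}

Each reduction in this section specifies sets $N_i$, as in a preference game,
and realizes them in a network. We say that $i$ \emph{lists} the members of
$N_i$. The networks in Sections~\ref{sec:stable} and~\ref{sec:bbc} have the same
shape as those in~\cite{PRST}. The difference lies in the gadgets, and in the
choice of lengths for BBC games.

\subsection{Fractional BGP: $\eps$-Solutions}

An $\eps$-solution adds exactly $\eps$ to every capacity. We use two paths with
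a common suffix to cancel these additions.

\begin{theorem}
\label{thm:hw}
For every $\eps<1$, finding an $\eps$-solution of a fractional BGP game is
\PPAD-hard, even if each node has two paths of at most three edges. For
$\eps\ge1$, an $\eps$-solution can be found in linear time.
\end{theorem}

\begin{proof}
For $\eps\ge1$, each node that has a path puts weight $1$ on a most preferred
one.

For hardness, we start from the problem of solving
\begin{equation}
\label{eq:exact}
y_i=\Big(1-\sum_{j\in N_i}y_j\Big)^+\quad\text{for all }i,\qquad
\text{where }1\le|N_i|\le2\text{ and }i\notin N_i .
\end{equation}
This problem is \PPAD-hard, by the exact gadgets of~\cite{PRST} and the
purifying functions of~\cite{DFHM}. Indeed, read the numbers in $(0,1)$ as
$\bot$. A variable that lists two others is a NOR gate, and a variable that
lists one computes $1-y$ from $y$. Listing two copies of $1-y$ gives
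$(2y-1)^+$. Listing two copies of $y$ and then negating gives $\min(2y,1)$.
These last two values form a PURIFY gate.

Given a system~\eqref{eq:exact}, create a node for each $i$. If $N_i=\{j\}$,
give it the paths $(i,j,d)\succ(i,d)$. If $N_i=\{j,k\}$, add two new nodes $a$
and $b$, and use the preferences
\[
(a,k,d)\succ_a(a,j,d),\qquad
(b,a,j,d)\succ_b(b,j,d),\qquad
(i,b,j,d)\succ_i(i,d).
\]

Consider an $\eps$-solution. By (S1) and (S2), each path lies in a constraint
that is filled by that path and better ones. So each path receives the largest
weight that the constraints allow, given the weight of the better path at the
same node. Let $x_i=w(i,d)$ and $\gamma=1-\eps>0$. The first path of every node
has weight at least $\eps$, so $0\le x_i\le\gamma$.

If $N_i=\{j\}$, then $w(i,j,d)=x_j+\eps$ and $x_i=\gamma-x_j$. If $N_i=\{j,k\}$,
put $\mu=\min(\gamma-x_k,x_j)$. We obtain, in order,
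\begin{align*}
w(a,k,d)&=x_k+\eps,& w(a,j,d)&=\min(\gamma-x_k,\ x_j+\eps),\\
w(b,a,j,d)&=\mu+\eps,& w(b,j,d)&=(x_j+\eps)-(\mu+\eps)=x_j-\mu,\\
w(i,b,j,d)&=x_j-\mu+\eps,& x_i&=\gamma-(x_j+x_k-\gamma)^+ .
\end{align*}
Hence $y_i=1-x_i/\gamma$ solves~\eqref{eq:exact}.
\end{proof}

\subsection{Fractional BGP: $\eps$-Stable Solutions}
\label{sec:stable}

\begin{theorem}
\label{thm:stable}
In fractional BGP games whose paths have at most two edges, finding an
$\eps$-stable solution is \PPAD-hard for every fixed $\eps<1/4$, and takes
polynomial time for $\eps\ge1/4$. With paths of any length, it takes polynomial
time for $\eps\ge1/3$.
\end{theorem}

\begin{proof}
Write $x_i=w(i,d)$ throughout.

\BfPara{Hardness}
Give node $i$ the paths $(i,j,d)$ for $j\in N_i$, all strictly preferred to its
last path $(i,d)$. The path $(i,d)$ must satisfy (T1), so
\[
x_i\ge\tfrac34-\sum_{j\in N_i}x_j .
\]
If $x_i>0$, then every $(i,j,d)$ must satisfy (T2), and so
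$x_i+\sum_{j\in N_i}(x_j-\eps)^+\le1$. Let $k=\lceil1/(1/4-\eps)\rceil$. It
follows that $x_i=0$ if $i$ lists two nodes with $x\ge3/4$, or $k$ nodes with
$x\ge1/4$.

Represent a variable of \PC\ by a \emph{wire} of $k+1$ nodes with the same list.
The wire has value $0$ if $x=0$ on all its nodes, value $1$ if $x\ge3/4$ on all
of them, and value $\bot$ otherwise. A wire that lists all nodes of one wire is a
NOT gate. A wire that lists all nodes of two wires is a NOR gate.

For a PURIFY gate with input $X$, the first output is $\gad{NOT}(\gad{NOT}(X))$.
For each pair of nodes of $X$, create $k$ helper nodes that list this pair. The
second output lists all the helpers. If $X$ has value $0$, all helpers have
$x\ge3/4$, and if $X$ has value $1$, they all have $x=0$. So both outputs copy
an input in $\{0,1\}$. If $k$ nodes of $X$ have $x\ge1/4$, the first output has
value $1$. Otherwise two nodes of $X$ have $x<1/4$. Their $k$ helpers then have
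$x\ge1/4$, and the second output has value $0$.

\BfPara{A marking procedure}
Both algorithms begin in the same way. Break ties arbitrarily, and let $V_0$ be
the set of nodes $i$ with $(i,d)\in\pi(i)$. Let $N_i$ consist of the nodes
$j\in V_0$ such that $(i,j,d)\in\pi(i)$ and, if $i\in V_0$,
$(i,j,d)\succ_i(i,d)$. Only direct paths and paths $(i,j,d)$ with $j\in N_i$
will receive weight. Any other two-edge path satisfies (T2) if $j\notin V_0$,
and otherwise satisfies (T1) as soon as $(i,d)$ does.

Apply the following rules to unmarked nodes $i\in V_0$ for as long as possible.
Mark $i$ \emph{high} if at most one member of $N_i$ is not marked low. Mark $i$
\emph{low} if at least two members of $N_i$ are marked high. Marks are never
removed, so the reason for each mark stays true. At the end, every unmarked node
of $V_0$ lists at least two nodes that are not low, and at most one that is high.

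\BfPara{Two-edge paths and $\eps=1/4$}
On $V_0$, set $x_i=0$ for low nodes and $x_i=1/4$ for unmarked nodes. For a high
node, set $x_i=3/4$ if all members of $N_i$ are low, and $x_i=1/2$ otherwise.
Every $i\in V_0$ that is not low then satisfies
\[
x_i+\sum_{j\in N_i}x_j\ge\tfrac34,\qquad
x_i+\sum_{j\in N_i}(x_j-\tfrac14)^+\le1 .
\]
So we can choose $w(i,j,d)\in[(x_j-1/4)^+,x_j]$ with $w(\pi(i))\in[3/4,1]$. The
direct path satisfies (T1), and the paths through $N_i$ satisfy (T2).

Each remaining node fills its paths $(i,j,d)$, $j\in N_i$, up to $x_j$ in order
of preference, stopping if the total reaches $1$. Each of these paths satisfies
(T1) or (T2). A low node lists two high nodes, so it does reach $1$, and its
direct path satisfies (T1).

\BfPara{Arbitrary paths and $\eps=1/3$}
On $V_0$, set $x_i=0$, $1/3$, $2/3$ for low, unmarked and high nodes,
respectively. Each node $i$ selects some members $j$ of $N_i$ and sets
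$w(i,j,d)=1/3$ for them. A high node selects its member that is not low, if it
has one. An unmarked node of $V_0$ selects its high member if it has one, and an
unmarked member otherwise. Each remaining node selects its two best high
members, or all of them if it has fewer than two.

These weights respect all capacities. Every node of $V_0$ has total weight at
least $2/3$, so its direct path satisfies (T1). A path $(i,j,d)$ with $j\in N_i$
satisfies (T2) if $j$ is selected or is not high. Otherwise two better paths
were selected, and it satisfies (T1). Finally, a longer path at $i$ has a proper
suffix $S$ with two edges. Since $w(S)\le1/3$ and $w(\pi(i,S))=0$, it satisfies
(T2).

An $\eps$-stable solution remains one when $\eps$ increases, which completes the
proof.
\end{proof}

\subsection{Fractional BBC}
\label{sec:bbc}

\begin{theorem}
\label{thm:bbc}
For every fixed $\delta\in(0,1)$, finding an $n^{1-\delta}$-approximate
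equilibrium of an $n$-node fractional BBC game is \PPAD-hard. This holds with
unit costs, unit budgets, and positive lengths bounded by a polynomial in $n$.
\end{theorem}

\begin{proof}
Let $\alpha$ be a positive integer, $\tau=1/(100\alpha^2)$ and $K=2\alpha/\tau$.
Given sets $N_i$, put $\ell_i(i,j)=\ell_i(j,d)=1$ for $j\in N_i$ and
$\ell_i(i,d)=K$. All other purchasable links have length $K^2$ for $i$. In an
$\alpha$-approximate equilibrium, let $x_i=w_i(d)$ and
$r_i=(1-\sum_{j\in N_i}x_j)^+$. We claim that
\begin{equation}
\label{eq:bbc}
r_i-\tau\le x_i\le\alpha r_i+\tau .
\end{equation}
Node $i$ could buy the capacity to send $1-r_i$ through $N_i$ and $r_i$
directly. So $f_i\le\alpha(2+Kr_i)$. In its actual minimum-cost flow, let $p$ be
the amount on the paths $(i,j,d)$ of length $2$. The capacities $x_j$ give
$p\le1-r_i$, and the budget of $i$ gives $p\le1-x_i$. All other paths have length
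at least $K$. Thus $Kx_i\le f_i$, which gives the upper bound. At least
$1-p-x_i\ge r_i-x_i$ of the flow uses paths of length at least $K^2$. Thus
$K^2(r_i-x_i)\le f_i\le2\alpha K$, which gives the lower bound.

Represent a variable by a wire of two nodes with the same list. It has value $0$
if $x\le\tau$ on both, value $1$ if $x\ge1-5\tau$ on both, and value $\bot$
otherwise. By~\eqref{eq:bbc}, a wire that lists one wire is a NOT gate, and a
wire that lists two wires is a NOR gate. Moreover, $\gad{NOT}(\gad{NOT}(W))$ has
value $1$ if $x\ge1/2$ on $W$, and value $0$ if $x\le1/8$ on $W$.

For a PURIFY gate, let $u$ be one node of the input wire. Create $8\alpha$
helpers that list only $u$, a wire $P$ that lists all the helpers, and a wire
$Q$ that lists one helper. The outputs are $\gad{NOT}(\gad{NOT}(P))$ and
$\gad{NOT}(\gad{NOT}(Q))$. We apply~\eqref{eq:bbc} in four situations.
\begin{itemize}
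\item If $1-x_u\ge1/(4\alpha)$, the helpers have $x\ge1/(8\alpha)$. So
$x\le\tau$ on $P$, and the first output is $0$.
\item If $1-x_u\le1/(4\alpha)$, the helpers have $x\le1/4+\tau$. So $x\ge1/2$ on
$Q$, and the second output is $1$.
\item If the input is $0$, the helpers have $x\ge1-2\tau$. So
$x\le3\alpha\tau\le1/8$ on $Q$, and the second output is $0$.
\item If the input is $1$, the helpers have $x\le6\alpha\tau$. So
$x\ge1-49\alpha^2\tau\ge1/2$ on $P$, and the first output is $1$.
\end{itemize}
One of the first two situations always occurs. Input $0$ falls under the first
and input $1$ under the second. Hence the PURIFY constraint holds.

A circuit with $m$ gates gives a game with $n\le C\alpha m$ nodes, for an
absolute integer constant $C$. Choose $\alpha=(Cm)^{\lceil1/\delta\rceil}$. Then
$n\le\alpha^{1+\delta}$, so $n^{1-\delta}\le\alpha$, and the reduction takes
polynomial time.
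\end{proof}

\section{Concluding Remarks}

Theorems~\ref{thm:hard} and~\ref{thm:alg} classify the problem of finding an
$\eps$-equilibrium of a preference game for every $\eps$. The two proofs meet in
the table of Lemma~\ref{lem:pump}. For $t=23$ and $y=17$, its rows are $[4,27]$,
$[11,27]$, $[11,35]$, $[3,20]$, $[1,24]$ and $[0,17]$. These intervals lie
alternately in $\cX$ and in $\cY$, so at the threshold the pump never leaves the
two families used by the algorithm.

Several questions remain open.
\begin{itemize}
\item With paths of three or more edges, can an $\eps$-stable solution be found
in polynomial time for $1/4\le\eps<1/3$?
\item In our hard games, a player prefers up to four others to itself. What is
the threshold when this number is at most two, or at most three?
\item If a player may put weight $\eps$ on players it ranks below itself, our
results give hardness below $38/573$ and an algorithm from $19/233$ on. Where is
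the threshold for this variant?
\end{itemize}

\end{document}
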